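\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\Sp}{\operatorname{Sp}}
\begin{document}

\title[Circle actions on symplectic Calabi--Yau manifolds]{A note on fixed points of circle actions on symplectic Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible numbers of fixed points of symplectic circle actions on
closed symplectic Calabi--Yau manifolds of dimensions $8$, $10$, $12$, $14$, $18$ and
$20$. In dimension $8$ the minimum is $6$, which answers a question of Godinho, Pelayo
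and Sabatini. We also show that their divisibility theorem is optimal for
non-Hamiltonian symplectic actions in every dimension $2n\geq 8$. The construction
rests on the relation between monodromy and the Duistermaat--Heckman function.
\end{abstract}
\maketitle

\section{Introduction}

A Hamiltonian circle action on a closed $2n$-manifold has at least $n+1$ fixed points,
and a K\"ahler circle action with a fixed point is Hamiltonian \cite{Frankel}.
Symplectic actions in general behave differently. McDuff \cite{McDuff} found a
non-Hamiltonian action in dimension $6$ whose fixed set consists of tori (see also
\cite{ChoKim}). Tolman \cite{Tolman} found one with $32$ fixed points, and Jang and
Tolman \cite{JangTolman} obtained $2k$ fixed points for each $k\geq5$, again in
dimension $6$; a recent account is given in \cite{HeKa}. The problem of the least
possible number of fixed points goes back to Kosniowski \cite{Kosniowski}. Godinho,
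Pelayo and Sabatini \cite{GPS} studied it under the condition $c_1c_{n-1}=0$, with
symplectic Calabi--Yau manifolds in view. They proved that if a circle action on a
closed almost complex $2n$-manifold with $c_1c_{n-1}=0$ has finitely many fixed points,
then their number is a multiple of
\begin{equation}
\label{eqn:dn}
d_n=\frac{12}{\gcd(n/2,\,12)}\quad (n \text{ even}),\qquad
d_n=\frac{24}{\gcd((n-3)/2,\,12)}\quad (n\text{ odd}).
\end{equation}
If $n=10$ and $c_1=0$, they improve $d_{10}=12$ to $24$. They gave almost complex
examples with exactly $d_n$ fixed points in dimensions $4$, $6$, $10$, $12$ and $18$.
They asked whether there is a compact almost complex $\bbS^1$-manifold of dimension $8$
with $c_1c_3=0$ and exactly $6$ fixed points, and observed that it would settle
dimension $14$ as well \cite[Section 1]{GPS}.

In this note we show that such a manifold exists, and that it can be taken symplectic
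with $c_1=0$.

\begin{defn}
A {\it symplectic Calabi--Yau manifold} is a closed connected symplectic manifold $X$
with $c_1(X)=0$ in $H^2(X,\bbZ)$. A positive integer $k$ {\it occurs in dimension $2n$}
if some symplectic Calabi--Yau $2n$-manifold has a symplectic circle action with exactly
$k$ fixed points.
\end{defn}

\begin{thm}
\label{thm:numbers}
In each of the following dimensions, the integers which occur are exactly the positive
multiples of the indicated minimum:
$$
\begin{array}{c|cccccc}
\text{dimension} & 8 & 10 & 12 & 14 & 18 & 20\\ \hline
\text{minimum} & 6 & 24 & 4 & 12 & 8 & 24
\end{array}
$$
\end{thm}

{\it Remark.} Apart from products of the $6$-dimensional examples of
\cite{Tolman,JangTolman} with each other, which have at least $100$ fixed points, we know of
no earlier example showing that any integer occurs in a dimension $2n\geq 8$. The
higher-dimensional examples of \cite{Tolman} have a projective space as a factor, so
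they have $c_1\neq0$.

\begin{thm}
\label{thm:large}
Let $n\geq4$. Every sufficiently large multiple of $d_n$ is the number of fixed points of
a non-Hamiltonian symplectic circle action on a closed connected symplectic
$2n$-manifold with $c_1c_{n-1}=0$.
\end{thm}

Both theorems follow from one family of examples.

\begin{thm}
\label{thm:Xn}
For every $n\geq3$ there is a symplectic Calabi--Yau $2n$-manifold $X_n$ with an
effective non-Hamiltonian symplectic circle action which has exactly $(n-1)!$ fixed
points. They are indexed by the cyclic orderings $\pi$ of $\{1,\dots,n\}$, and their
weights are
\begin{equation}
\label{eqn:weights}
v_{\pi(2)}-v_{\pi(1)},\ \dots,\ v_{\pi(n)}-v_{\pi(n-1)},\ v_{\pi(1)}-v_{\pi(n)},
\end{equation}
where $v_1,\dots,v_n$ are distinct integers whose differences have greatest common
divisor $1$. For $n\geq5$ any such integers can be prescribed.
\end{thm}

{\it Example.} For $X_4$ we take $v=(1,2,-3,0)$. The weights at the six fixed points are
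$\pm(1,1,3,-5)$, $\pm(1,4,-2,-3)$ and $\pm(1,5,-2,-4)$. The manifold $X_3$ is included
because it is a factor of our examples in dimensions $12$, $14$, $18$ and $20$. \\

The starting point is an observation of Zung \cite{Zung}. Near a focus-focus fiber of an
integrable system, the invariant cycle of the Liouville tori generates a circle action,
and the monodromy equals the change of slope of the Duistermaat--Heckman function
\cite{DuHe} at the fixed points of this action. We use this relation in the opposite
direction. A unipotent monodromy of a symplectic torus bundle prescribes a piecewise
linear Duistermaat--Heckman function. Cutting the bundle along the graph of this function
fills in a singular fiber, and the fixed points appear at the corners. Both the existence
of a closed manifold and the vanishing of $c_1$ then become questions about relations in
the stabilizer of the invariant cycle.

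Several ingredients are classical. The singular fibers are symplectic versions of
Mumford's degenerations of abelian varieties \cite{Mumford,EGS}. Flat symplectic torus
bundles go back to Thurston \cite{Thurston}, and twisting a torus bundle to compensate for
the corners of the Duistermaat--Heckman function is the mechanism of McDuff's example.
Substituting one subword for another in a monodromy relation is a familiar operation on
Lefschetz fibrations \cite{EnGu}. Hyperbolic geometry has been used, in a different way, to
produce symplectic Calabi--Yau manifolds by Fine and Panov \cite{FinePanov}.

Section \ref{section:cut} constructs the singular fibers, and Section \ref{section:closed}
turns a relation into a closed manifold. In Section \ref{section:relations} we find the
relations and prove Theorems \ref{thm:Xn} and \ref{thm:numbers}. Theorem \ref{thm:large} is
proved in Section \ref{section:large}. Section \ref{section:remarks} contains some comments,
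including a list of the cases which remain open.

\section{Monodromy and symplectic cuts}
\label{section:cut}

Let $H$ be a free abelian group of rank $2n-2$ with a nondegenerate integer-valued skew
form $\sigma$, not necessarily unimodular. Then $F=H_\bbR/H$ is a symplectic torus. We
write $\Sp(H)$ for the group of automorphisms of $(H,\sigma)$. The Hamiltonian vector field
$\xi$ of a function $K$ is defined by $dK=-\iota_\xi\omega$.

Suppose that $1+A\in\Sp(H)$, $A\neq0$ and $A^2=0$. Then $\sigma(x,Ay)$ is symmetric in $x$
and $y$. Hence
$$
Q(Ax,w)=\sigma(x,w)
$$
defines a nondegenerate symmetric form $Q$ on $W=A(H)$.

\begin{defn}
\label{defn:fillable}
The element $1+A$ is {\it fillable} if: \\
a) $W$ is a direct summand of $H$, and $Q$ is positive definite; \\
b) for every $u\in W_\bbR$, the points of $W$ which are nearest to $u$ with respect to $Q$
form part of an affine basis of the lattice $W$.
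\end{defn}

We need two kinds of fillable elements. \\

{\it Transvections.} For a primitive $\delta\in H$, let $d(\delta)$ be the positive generator
of $\sigma(H,\delta)$, and put
$$
T_\delta(x)=x+\frac{\sigma(x,\delta)}{d(\delta)}\,\delta .
$$
Here $W=\bbZ\delta$, and $T_\delta$ is clearly fillable. \\

{\it The element $N$.} Let $W=\bbZ^n/\bbZ(1,\dots,1)$, where $n\geq3$, and let
$e_1,\dots,e_n$ be the images of the standard basis vectors. Put
\begin{equation}
\label{eqn:Q}
Q(u,w)=\sum_{i<j}(u_i-u_j)(w_i-w_j)=n\sum_iu_iw_i-\sum_iu_i\sum_iw_i .
\end{equation}
Let $H=W\oplus W'$, where $W'=\{u' : u\in W\}$ is a second copy of $W$. Declare $W$ and $W'$
to be isotropic, and set $\sigma(u',w)=Q(u,w)$. Define $N\in\Sp(H)$ by
$$
Nw=w,\qquad Nu'=u'+u .
$$
The associated form on $W$ is (\ref{eqn:Q}), so condition a) holds.

To check b), recall that the hyperplanes $u_i-u_j\in\bbZ$ divide $W_\bbR$ into simplices,
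called {\it alcoves}. These are the translates by $W$ of the simplices with vertices
\begin{equation}
\label{eqn:alcove}
w_i=e_{\pi(1)}+\dots+e_{\pi(i)},\qquad 1\leq i\leq n,
\end{equation}
where $\pi$ is a permutation. Two permutations give the same alcove up to translation exactly
when they differ by a cyclic shift. The vertices of an alcove form an affine basis of $W$.
Let $\lambda$ be the piecewise linear function which agrees with $t^2$ at the integers. The
function $L(w)=\sum_{i<j}\lambda(w_i-w_j)$ of $w\in W_\bbR$ (the subscripts here denote
coordinates) is convex, agrees with $Q(w,w)$ on $W$, and has the alcoves as its domains of
linearity. The points of $W$ nearest to $u$ are those which minimize $L-2Q(u,\cdot)$. They are
therefore the vertices of a face of an alcove, and each whole alcove arises from exactly one
$u$. Thus $N$ is fillable. \\

Now let $1+A$ be any fillable element, and consider the flat torus bundle
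$$
Y=\big(F\times\bbR\times\bbR\big)\big/\,(x,r,\varphi)\sim((1+A)x,\,r,\,\varphi+1),
\qquad \omega=\sigma+dr\wedge d\varphi .
$$
We regard $(r,\varphi)$, for $r>0$, as symplectic polar coordinates on a punctured plane, and
we fill in the puncture as follows.

Let $H_0=H\cap\ker A$, and let $\widetilde Y\to Y$ be the covering obtained by using
$H_\bbR/H_0$ in place of $F$. Its deck group is $H/H_0\cong W$. On $\widetilde Y$ put
$$
u=Ax\in W_\bbR,\qquad y=(1-\varphi A)x,\qquad s=r+\tfrac12Q(u,u).
$$
The coordinates $(y,s,\varphi)$ identify $\widetilde Y$ with
$H_\bbR/H_0\times\bbR\times\bbR/\bbZ$. Since $dx=(1+\varphi A)(dy+Ay\,d\varphi)$ and
$Q(u,u)=\sigma(y,Ay)$, in these coordinates we have
$$
\omega=\sigma+ds\wedge d\varphi .
$$
The torus $W_\bbR/W\times\bbR/\bbZ$ acts by translations of $y$ and $\varphi$. This action
is free because $W$ is a direct summand of $H_0$. For $w\in W$, the function
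\begin{equation}
\label{eqn:ell}
\ell_w=r+\tfrac12Q(u-w,u-w)=s-\sigma(y,w)+\tfrac12Q(w,w)
\end{equation}
is the Hamiltonian of the subcircle generated by $(-w,1)$. Deck transformations fix $r$ and
translate $u$ by elements of $W$, so they permute the functions $\ell_w$. Consider the domain
$$
P=\{\ell_w\geq0\ \text{ for all } w\in W\}
=\{r\geq-\tfrac12\operatorname{dist}_Q(u,W)^2\}.
$$
At a point of $\partial P$, the functions $\ell_w$ which vanish are those for which $w$ is
nearest to $u$. By condition b), the corresponding vectors $(-w,1)$ form part of a basis of
$W\oplus\bbZ$.

We can therefore perform the symplectic cut along $\partial P$ \cite{Lerman,LMTW}. At each
boundary point we collapse the orbit of the torus generated by those $\ell_w$ which vanish
there. The result is a smooth symplectic manifold $\widetilde Z$. If exactly $k$ of the
functions vanish at a point, then near its image $\widetilde Z$ looks like
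$\bbC^k\times\bbC^{n-k}$, and the $k$ circles rotate the first $k$ coordinates with weight $1$.

The deck group acts freely and properly on $\widetilde Z$, because it translates $u$. Let $Z$
be the quotient. The function $r$ on $Z$ is proper and bounded below, and the subset $\{r>0\}$
is the same in $Z$ as in $Y$. This is the required filling.

{\it Remark.} By (\ref{eqn:ell}), $P$ is the region $s\geq\psi(u)$, where
$\psi(u)=\max_{w}\big(Q(u,w)-\frac12Q(w,w)\big)$. Up to a constant factor, the
Duistermaat--Heckman function of the action of $W_\bbR/W$ on $\{s\leq c\}\subset\widetilde Z$ is
$c-\psi(u)$, wherever this is positive. When $H$ has rank $2$, the function $\psi$ has one corner
per period, and one recovers the formula of \cite{Zung} for a fiber with one focus-focus point.

\section{The $\bbS^1$-action and the first Chern class}
\label{section:closed}

Let $G$ be the universal covering group of $\Sp(H_\bbR)$. The kernel of $G\to\Sp(H_\bbR)$ is
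generated by the class $z$ of one full positive turn in a symplectic plane. A symplectic map
$1+A$ with $A^2=0$ has a canonical lift to $G$, given by the path $1+tA$. The commutator
$[R,S]=RSR^{-1}S^{-1}$ also has a canonical lift. All identities below are meant in $G$, with
these lifts.

\begin{defn}
Let $v\in H$ be primitive. A {\it $v$-relation of type $(g,m)$} is an identity expressing $z^m$
as a product of $g$ commutators of elements of $\Sp(H)$ which fix $v$, and of finitely many
fillable elements which fix $v$. The latter are called its {\it letters}.
\end{defn}

Inverses of fillable elements are not allowed as letters. After replacing the commutators by
conjugates, we may assume that they stand first.

\begin{prop}
\label{prop:closed}
A $v$-relation of type $(g,m)$ gives a closed connected symplectic $2n$-manifold $X$ with an
effective non-Hamiltonian symplectic $\bbS^1$-action. Each fixed point lies in the filling
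associated with one of the letters, and: \\
a) A letter $T_\delta$ with $\delta\neq\pm v$ contributes no fixed point. \\
b) If $v\in W$ has distinct coordinates, then a letter $N$ contributes exactly $(n-1)!$ fixed
points, with weights {\rm(\ref{eqn:weights})}. \\
c) If $m=2-2g$, then $c_1(X)=0$ in $H^2(X,\bbZ)$.
\end{prop}

{\it Proof}. Take a closed surface $\Sigma$ of genus $g$ with an area form, and remove one point
for each letter to obtain $\Sigma^\circ$. The relation defines a homomorphism
$\pi_1(\Sigma^\circ)\to\Sp(H)$ which sends the positively oriented loops around the punctures to
the letters. On the associated flat $F$-bundle, the sum of $\sigma$ and the area form is
symplectic. Near a puncture this bundle is the subset $\{0<r<\varepsilon\}$ of the corresponding
$Y$. Gluing in $\{r<\varepsilon\}\subset Z$ at each puncture gives $X$.

Since $v$ is invariant under the monodromy, $x\mapsto x+tv$ is a free symplectic circle action on
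the flat bundle. It is not Hamiltonian, because $\sigma(v,dx)$ is not exact on $F$. On
$\widetilde Y$ we have $Av=0$, so the action is $y\mapsto y+tv$. It preserves each $\ell_w$ and
commutes with the corresponding circles and with the deck group. Hence it extends to $X$.

Consider a point of $\partial P$ at which exactly $\ell_{w_0},\dots,\ell_{w_k}$ vanish. Its image
is fixed if and only if $(v,0)$ is a real linear combination of the vectors $(-w_i,1)$, that is,
if and only if $v$ is in the span of the differences $w_i-w_0$. For $T_\delta$ this span is
contained in $\bbR\delta$, which proves a).

For $N$, every proper face of an alcove is parallel to a hyperplane $u_i=u_j$, and $v$ is not.
So only whole alcoves contribute. Since $H_0=W$, the part of $\partial P$ over a given $u$ is a
single orbit of the $n$-torus. Each alcove therefore gives one point, and there are $(n-1)!$
alcoves modulo the deck group. The weights are the coefficients $\alpha_i$ in
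$(v,0)=\sum\alpha_i(-w_i,1)$. For the vertices (\ref{eqn:alcove}) these are
$\alpha_i=v_{\pi(i+1)}-v_{\pi(i)}$, with $\pi(n+1)=\pi(1)$. This proves b).

It remains to prove c). Let $\mathcal H\to\Sigma^\circ$ be the flat vector bundle with fiber
$H_\bbR$. Over $\Sigma^\circ$, the symplectic vector bundle $TX$ is the pull-back of
$\mathcal H\oplus T\Sigma^\circ$. Fix a symplectic basis of $H_\bbR$. On each $Y$ we have a
symplectic frame, which in the coordinates $(x,r,\varphi)$ consists of the image of this basis
under $1+\varphi A$, followed by $\partial_r,\partial_\varphi$. Let $\tau$ be the frame obtained
from it by rotating the last two vectors through the angle $-2\pi\varphi$.

Up to homotopy, the horizontal part of $\tau$ is the frame of $T\Sigma$ which extends over the
puncture. So $T\Sigma^\circ$ has Chern number $2-2g$ relative to these frames. The Chern number of
$\mathcal H$ relative to the vertical parts is $-m$. This is Milnor's formula \cite{Milnor}: on
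cutting $\Sigma^\circ$ open to a polygon, the clutching loop becomes the lifted product in the
relation. To check the sign, take a sphere with one puncture and the frame $e^{2\pi i\varphi}$ in
the trivial line bundle. Then $m=1$, and the flat section has a simple pole.

Let $D\subset X$ be the union of the images of the sets $\partial P$. If $m=2-2g$, the two
relative Chern numbers cancel. Hence the determinants of the frames $\tau$ extend to a nowhere zero
section of the complex determinant line of $TX$ over $X\setminus D$. This section lifts $c_1(X)$ to
a class in
$$
H^2(X,X\setminus D;\bbZ)\cong H_{2n-2}(D;\bbZ).
$$
As $D$ has normal crossings, this class is determined by the winding numbers of the section around
$D$ at the points where only one $\ell_w$ vanishes.

Near such a point, a small orbit of the flow of $\ell_w$ is a meridian of $D$. This flow is
$$
(x,r,\varphi)\mapsto\big((1+tA)x-tw,\ r,\ \varphi+t\big),
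$$
so it preserves the unrotated frame. Since the circle acts along $D$ with weights $(1,0,\dots,0)$,
the determinant of the unrotated frame has winding number $1$. As $\varphi$ increases by $1$ along
the orbit, the determinant of $\tau$ has winding number $0$. Hence $c_1(X)=0$. $\diamondsuit$

\section{Relations}
\label{section:relations}

We first record three identities. A transvection $T_\delta$ fixes $v$ exactly when
$\sigma(v,\delta)=0$, and $RT_\delta R^{-1}=T_{R\delta}$ for $R\in\Sp(H)$. \\

{\it Identities in a plane.} Let $a,b$ be primitive, with $d(a)=d(b)=1$. The transvections along
vectors of the plane spanned by $a,b$ act trivially on its $\sigma$-orthogonal. A lift of a map of
this plane is determined by the angle through which it turns one vector.

If $\sigma(a,b)=1$, then both $T_aT_bT_a$ and $T_bT_aT_b$ map $(a,b)$ to $(b,-a)$, and both carry
$a$ through $a+b$ to $b$. So they are equal to the positive quarter turn $\Delta$, and
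\begin{equation}
\label{eqn:twelve}
(T_aT_b)^6=\Delta^4=z .
\end{equation}
If $\sigma(a,b)=2$ and $a+b$ is primitive with $d(a+b)=1$, then $T_aT_{a+b}T_b$ is $-1$ on the
plane. It carries $b$ through $-2a-b$ to $-b$, which is a positive half turn. Hence
\begin{equation}
\label{eqn:six}
(T_aT_{a+b}T_b)^2=z .
\end{equation}

{\it A commutator.} Let $\delta$ be primitive. For $p\in H$ with $\sigma(p,\delta)=0$, put
$B_px=\sigma(x,\delta)p+\sigma(x,p)\delta$. Then $U_p=1+B_p$ lies in $\Sp(H)$, and
$B_pB_qx=\sigma(q,p)\sigma(x,\delta)\delta$. Therefore
\begin{equation}
\label{eqn:heis}
[U_p,U_q]=T_\delta^{-2d(\delta)\sigma(p,q)} .
\end{equation}
This holds in $G$ because all the terms lie in a simply connected Heisenberg group. \\

{\it A relation for $N$.} Let $H=W\oplus W'$ be as in Section \ref{section:cut}. By (\ref{eqn:Q})
we have $d(e_i)=d(e_i')=1$ and $d(e_i-e_j)=n$. For $u\in W$,
$$
u+\sum_{i<j<n}(u_i-u_j)(e_i-e_j)=\sum_{i<n}Q(u,e_i)\,e_i ,
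$$
as one sees by normalizing $u_n=0$ and comparing coefficients. This says that
\begin{equation}
\label{eqn:N}
N\prod_{i<j<n}T_{e_i-e_j}=\prod_{i<n}T_{e_i} .
\end{equation}
All the factors lie in the vector group of symplectic maps which are trivial on $W_\bbR$. So they
commute, and (\ref{eqn:N}) holds in $G$. \\

For $n\geq5$ we will correct the first Chern class with the following lemma.

\begin{lem}
\label{lem:surface}
There is a flat $\Sp(6,\bbZ)$-bundle $\mathcal H_0$ over a closed oriented surface $\Sigma_0$ of
positive genus such that $\chi(\Sigma_0)+c_1(\mathcal H_0)[\Sigma_0]>0$.
\end{lem}

{\it Proof}. Let $\sigma(a,b)=1$, and write $s=T_a$, $t=T_b$. Conjugation by $\Delta=sts$
interchanges $s$ and $t$, and $\Delta^2=ts^2ts^2$. Hence
$$
[\,ts^{-1},\,s^3\Delta\,]=ts^{-1}\cdot s^3\,ts^{-1}\,s^{-3}=\Delta^2s^{-6}.
$$
Let $a_j,b_j$, $j\in\bbZ/3$, be a symplectic basis of $\bbZ^6$. Applying this identity in the three
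planes at once gives a single commutator $C$ such that
$$
C^{2k}=z^{3k}\prod_jT_{a_j}^{-12k}.
$$
By Culler's identity \cite{Culler}, in any group the $2k$-th power of a commutator is a product of
$k+1$ commutators. Also $T_{a_j}^{12k}$ is one commutator, by (\ref{eqn:heis}) with $\delta=a_j$,
$p=a_{j+1}$ and $q=-6k\,b_{j+1}$. So $z^{3k}$ is a product of $k+4$ commutators of elements of
$\Sp(6,\bbZ)$, and so is its inverse $z^{-3k}$. The latter identity defines a flat bundle with Chern
number $3k$ over a surface of genus $k+4$. The sum in the statement is $k-6$, and we take $k=7$.
$\diamondsuit$ \\

{\it Proof of Theorem \ref{thm:Xn}}. By Proposition \ref{prop:closed}, it is enough to find a
$v$-relation of type $(g,2-2g)$ in which one letter is $N$ and all other letters are transvections
$T_\delta$ with $\delta\neq\pm v$. Here $v\in W$ is primitive with distinct coordinates. Since $W$ is
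isotropic, $v$ is fixed by $N$ and by $T_\delta$ for all $\delta\in W$. If $n\geq4$, the vectors $e_i$
and $e_i-e_j$ have two equal coordinates, so they differ from $\pm v$.

{\it The case $n=3$.} Take $v=e_2-e_3$ and $a=e_1'$. Then $\sigma(a,v)=0$, $\sigma(a,e_1)=2$ and
$\sigma(e_2,a)=\sigma(e_2,a+e_1)=1$. By (\ref{eqn:six}) and (\ref{eqn:twelve}),
$$
(T_aT_{a+e_1}T_{e_1})^2\,(T_{e_2}T_a)^6=z^2 .
$$
The subword $T_{e_1}T_{e_2}$ appears where the two powers meet. By (\ref{eqn:N}) we may replace it by
$NT_{e_1-e_2}$. The result is a $v$-relation of type $(0,2)$, and none of its transvections is along
$v$.

{\it The case $n=4$.} Take $v=(1,2,-3,0)$, $b=e_4'$ and $c=b+e_2-e_3$. Then
$$
\sigma(v,b)=\sigma(v,c)=0,\qquad \sigma(e_1,b)=\sigma(e_2,b)=\sigma(e_3,b)=\sigma(e_1,c)=1 .
$$
Put $R=T_{e_3}T_b$. By (\ref{eqn:twelve}), $R^6=(T_{e_1}T_c)^6=z$, and since $z$ is central,
$$
T_{e_1}T_c\,R^6\,(T_{e_1}T_c)^5=z^2 .
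$$
The map $R$ sends $e_3$ to $b$ and fixes $e_2-e_3$. So $Re_2=c$, and $T_cR=RT_{e_2}$. Moreover
$T_{e_1}b=b-e_1$, so $T_{e_1}R=T_{e_3}T_{b-e_1}T_{e_1}$. The relation becomes
$$
T_{e_3}T_{b-e_1}\,\big(T_{e_1}T_{e_2}T_{e_3}\big)\,T_b\,(T_{e_3}T_b)^4\,(T_{e_1}T_c)^5=z^2 .
$$
By (\ref{eqn:N}) we may replace $T_{e_1}T_{e_2}T_{e_3}$ by $NT_{e_1-e_2}T_{e_1-e_3}T_{e_2-e_3}$. This
gives a $v$-relation of type $(0,2)$ of the required form.

{\it The case $n\geq5$.} Let $v\in W$ be any primitive vector with distinct coordinates. For $i<n$, the
vectors $v$ and $e_i$ span an isotropic plane. Since $2n-2>4$, there are $p,q\in H$ which are orthogonal
to this plane and satisfy $\sigma(p,q)>0$. Take $\delta=e_i$ in (\ref{eqn:heis}). The maps $U_p$ and
$U_q$ fix $v$, and
$$
T_{e_i}^{-1}=T_{e_i}^{\,2\sigma(p,q)-1}\,[U_p,U_q],
$$
where the exponent on the right is positive. Substituting these expressions in
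$$
N\prod_{i<j<n}T_{e_i-e_j}\prod_{i<n}T_{e_i}^{-1}=1,
$$
we obtain a $v$-relation of type $(n-1,0)$ with the required letters.

The symplectic space $v^\perp/\bbQ v$ has dimension $2n-4\geq6$. So $v^\perp\subset H_\bbQ$ contains a
$6$-dimensional symplectic subspace. Choose a rational symplectic basis of it, and let $\Sp(6,\bbZ)$
act on it, trivially on its orthogonal. This action fixes $v$, and a subgroup $\Gamma$ of finite index
preserves $H$.

Pull back the bundle of Lemma \ref{lem:surface} to a connected covering of $\Sigma_0$ whose degree is
even and at least $2n-2$, and on which the monodromy lies in $\Gamma$. Both the Euler characteristic and
the Chern number are multiplied by the degree. We obtain a $v$-relation without letters, of type
$(g_0,m_0)$, in which $2-2g_0-m_0$ is even and at least $2n-2$. The product of our two relations has type
$(g,m)=(g_0+n-1,m_0)$, so $2-2g-m$ is even and nonnegative. Each additional trivial commutator lowers
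this number by $2$, and we add them until it is $0$. $\diamondsuit$ \\

{\it Proof of Theorem \ref{thm:numbers}}. The divisibility conditions are necessary by the results of
\cite{GPS} recalled in the introduction. The minima are attained by
$$
X_4,\quad X_5,\quad X_3\times X_3,\quad X_3\times X_4,\quad X_3\times X_3\times X_3,\quad
X_3\times X_3\times X_4,
$$
with the diagonal actions. These have $6$, $24$, $4$, $12$, $8$ and $24$ fixed points.

Each of these manifolds has $b_1>0$, since the action is not Hamiltonian. So it has a connected cyclic
covering of any degree $k$. The generating vector field lifts to the covering. Its time-one map is a
deck transformation with a fixed point, hence the identity. The covering is thus a symplectic
Calabi--Yau manifold with a circle action which has $k$ times as many fixed points. $\diamondsuit$

\section{Divisibility in all dimensions}
\label{section:large}

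{\it Proof of Theorem \ref{thm:large}}. The case $n=4$ follows from Theorem \ref{thm:numbers}, so let
$n\geq5$. To a symplectic circle action with finitely many fixed points we attach the polynomial
$p(t)=\sum p_it^i$, where $p_i$ is the number of fixed points with $i$ negative weights. Godinho and
Sabatini \cite[Theorem 1.2]{GoSa} proved that
$c_1c_{n-1}=\sum p_i\big(6i(i-1)+\frac{5n-3n^2}{2}\big)$. When $p_i=p_{n-i}$, this reads
$$
2\,c_1c_{n-1}=\Phi(p),\qquad\text{where}\quad \Phi(p)=\sum_ip_i\big(3(2i-n)^2-n\big).
$$
Let $\Lambda$ be the group of integer polynomials with $p_i=p_{n-i}$ and $p_0=0$. By
(\ref{eqn:weights}) and Theorem \ref{thm:Xn}, the polynomial of $X_n$ lies in $\Lambda\cap\ker\Phi$. We
will change it by blow-ups near the fixed points.

A {\it recipe} is a finite sequence of toric blow-ups of $\bbC^n$, the first at the origin and the others
along compact toric strata. Equivalently, it is a sequence of truncations of the orthant along compact
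faces. By the equivariant Darboux theorem, a recipe can be carried out in an arbitrarily small ball around
a fixed point. The fixed points remain isolated provided that the weight vector $\alpha\in\bbZ^n$ is not
orthogonal to any edge of the polyhedra which appear.

In that case, truncating a face $E$ of codimension $k$ adds
\begin{equation}
\label{eqn:blowup}
h_E(t)\,(t+\dots+t^{k-1})
\end{equation}
to $p$, where $h_E$ is the $h$-polynomial of $E$. Indeed, a vertex of $E$ with normal weights
$\beta_1<\dots<\beta_k$ is replaced by $k$ vertices, and at the $j$-th one these weights become $\beta_j$
and $\beta_l-\beta_j$ for $l\neq j$. If the old vertex has $i$ negative weights along $E$, this adds
$t^i(t+\dots+t^{k-1})$; summing over the vertices gives (\ref{eqn:blowup}). So each recipe has an
{\it increment} in $\Lambda$, independent of $\alpha$. Let $S\subset\Lambda$ be the monoid generated by these
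increments. We need two facts about it.

{\it $S$ generates the group $\Lambda$.} Write $[k]=1+\dots+t^{k-1}$. Truncating the origin creates a
simplex. Truncating next a $j$-dimensional face of this simplex adds $f_j=t\,[j+1]\,[n-j-1]$, so $f_j$ lies
in the group generated by $S$. The polynomials $f_0=t+\dots+t^{n-1}$ and
$$
f_j-f_{j-1}=t^{j+1}+\dots+t^{n-j-1},\qquad 1\leq j\leq n/2-1,
$$
form a basis of $\Lambda$.

{\it $\Phi$ takes both signs on $S$.} Truncating the origin gives $\Phi(f_0)=n(n-1)(n-3)>0$. To get a
negative value, choose a complete flag $E_0\subset\dots\subset E_{n-1}$ of faces of the resulting simplex.
For a compact face $E$ of dimension $j$, put $\phi(E)=\sum_ih_i(E)\big(3(2i-j)^2-n\big)$. We have
$\phi(E_0)=-n<0$ and $\phi(E_1)=2(3-n)<0$. Start with the $j\in\{0,1\}$ which has the parity of $n$.

Suppose that $\phi(E_j)<0$, and truncate $E_j$. The face $E_{j+1}$ keeps its combinatorial type, and its new
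facet is a copy of $E_j$, which we again call $E_j$. If $j<n-2$, the $h$-polynomial of $E_{j+2}$ increases by
$t\,h_{E_j}$, so $\phi(E_{j+2})$ changes by $\phi(E_j)$. After enough repetitions $\phi(E_{j+2})<0$, and we
continue with $j+2$ in place of $j$. When $j=n-2$, each truncation changes $\Phi$ of the increment by
$\phi(E_{n-2})<0$, by (\ref{eqn:blowup}). After enough repetitions it is negative.

Next, there is $x\in\Lambda$ with $\Phi(x)=0$ and $x(1)=d_n$. If $n=2m$, take
$$
x=\mu\,(t^{m-1}+t^{m+1})+(d_n-2\mu)\,t^m,\qquad \mu=md_n/12 .
$$
If $n=2m+1$, take
$$
x=\mu\,(t^{m-1}+t^{m+2})+(d_n/2-\mu)(t^m+t^{m+1}),\qquad \mu=(m-1)d_n/24 .
$$
The coefficients are integers by (\ref{eqn:dn}). Write $x=p-p'$ with $p,p'\in S$. Since $\Phi$ takes both signs
on $S$, there is $p''\in S$ with $\Phi(p'+p'')=0$. Indeed, if $\Phi(p')\neq0$, choose $q\in S$ on which $\Phi$
has the opposite sign, and take $p''=(|\Phi(q)|-1)p'+|\Phi(p')|\,q$. Then $f=x+(n-1)!\,(p'+p'')$ satisfies
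$$
f\in S,\qquad\Phi(f)=0,\qquad f(1)\equiv d_n \pmod{(n-1)!}.
$$

Write $f$ as the sum of the increments of $l$ recipes, and only now choose $v$. No edge of the polyhedra in
these recipes is parallel to $(1,\dots,1)$, because each edge is orthogonal to a nonzero cone of the normal fan,
and this cone lies in the positive orthant. For each $\pi$, formula (\ref{eqn:weights}) is a linear isomorphism
from $W_\bbR$ onto the hyperplane $\sum\alpha_i=0$. Hence, if $v$ avoids finitely many hyperplanes, all $l$
recipes can be applied at every fixed point of $X_n$. Theorem \ref{thm:Xn} provides $X_n$ for such a $v$.

Let $k\geq l$ and $0\leq j<(n-1)!$. Take a connected $k$-fold cyclic covering of $X_n$, and apply each of the
$l$ recipes at $j$ of its fixed points, using no point twice. The resulting manifold has $c_1c_{n-1}=0$ and
$k(n-1)!+jf(1)$ fixed points. These numbers include all sufficiently large multiples of $d_n$. The action is not
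Hamiltonian, because no fixed point has only positive weights. $\diamondsuit$

\section{Concluding remarks}
\label{section:remarks}

\subsection{The remaining dimensions}

We do not determine the minimum in dimension $16$, nor in dimensions $2n\geq22$. In dimension $16$ one has
$d_8=3$, but Jang \cite{Jang} showed that a symplectic circle action with exactly three fixed points exists only
in dimension $4$. So the minimum lies between $6$ and the value $36$ given by $X_4\times X_4$. The manifolds
obtained by blowing up in Section \ref{section:large} are not Calabi--Yau. Theorem \ref{thm:large} cannot hold in
general with $c_1=0$ in place of $c_1c_{n-1}=0$, as dimension $20$ shows.

\subsection{A torus action in dimension $8$}

Every letter in the relation for $X_4$ fixes the rank $2$ lattice spanned by $e_1-e_2$ and $e_2-e_3$, which
contains $v$. So the circle action on $X_4$ extends to an effective symplectic action of a $2$-torus with the same
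six fixed points. No circle in this torus is Hamiltonian, since each acts on the regular fibers by translations.

\subsection{The role of the three planes}

With $k$ planes instead of three, the proof of Lemma \ref{lem:surface} gains about $k$ units of Chern number for
each handle, and each handle costs $2$ units of Euler characteristic. The argument therefore needs $k\geq3$, that
is, $n\geq5$. This is why the relations for $n=3$ and $n=4$ were written down directly, over the sphere.

\end{document}
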